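\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Harnack inequalities for geometrically convex speeds]{Harnack inequalities on the sphere for all powers of geometrically convex curvature functions}
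\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a differential Harnack inequality for strictly convex hypersurfaces of the sphere that move by any power $p>0$ of a curvature function $F$ whose logarithm is convex in the logarithms of the principal curvatures. It carries a bonus term involving the smallest principal curvature. The Euclidean inequality, with the Euclidean constant, is shown to hold for all such $F$ if $p\leq 1$. It holds for all $p>0$, without pinching, if $F$ is convex or a root of an elementary symmetric polynomial. In contrast to the Euclidean case, inverse concavity of $F$ is not sufficient in any dimension $n\geq 2$. In de Sitter space we remove the upper curvature bound from the Harnack inequality for powers $p\leq 1$ of the mean curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N=N^{n+1}$, $n\geq 2$, be a spaceform of sectional curvature $K_N=1$, either Riemannian ($\sigma=1$) or Lorentzian ($\sigma=-1$). The model cases are the sphere $\Sp^{n+1}$ and de Sitter space. Let $M=M^n$ be closed, connected and orientable, and let $x\colon M\times(0,T^*)\to N$ be a smooth family of strictly convex, spacelike embeddings with
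\begin{equation}\label{Flow}
\partial_t x=-\sigma f\nu,\qquad f=F^p,\qquad p>0.
\end{equation}
The unit normal $\nu$ is chosen so that the second fundamental form $h(X,Y)=\bar g(\bar\nabla_X\nu,Y)$ is positive definite. Its inverse is denoted by $b$, and the principal curvatures by $\ka_1\leq\dots\leq\ka_n$. Throughout, a \emph{curvature function} $F$ is a smooth, positive, symmetric, $1$-homogeneous function on $\Gamma_+=(0,\infty)^n$ with positive partial derivatives. Its \emph{weights}
\[
w_i:=\frac{\ka_i}{F}\frac{\partial F}{\partial\ka_i}
\]
are positive and sum to one.

For the corresponding flows in Euclidean space, the Harnack inequality
\begin{equation}\label{Harnack}
\partial_tf-b(\nabla f,\nabla f)+\frac{p}{(p+1)t}f\geq 0
\end{equation}
is due to Chow \cite{Chow} for powers of the Gauss curvature and to Hamilton \cite{Hamilton} for the mean curvature. Andrews \cite{Andrews94} proved it for all $p>0$ and all \emph{inverse concave} $F$, that is, whenever $\tilde F(r):=1/F(r_1^{-1},\dots,r_n^{-1})$ is concave.

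On the sphere, Bryan and Ivaki \cite{BI} treated the mean curvature flow. Bryan, Ivaki and Scheuer \cite{BIS1}, \cite[Thm.~1.7]{BIS} proved \eqref{Harnack} for convex $F$ and $0<p\leq1$, and the latter theorem also covers de Sitter space if $\ka_n\leq 1$ along the flow. For convex $F$ and $p>1$, Bryan, Kr\"oner and Scheuer \cite[Thm.~1.2]{BKS} obtained \eqref{Harnack} on the sphere for solutions that satisfy the pinching condition $2pw_n\leq p+1$. Convexity of $F$ excludes the roots $H_k^{1/k}$, $k\geq2$, of the elementary symmetric polynomials.

We ask how much of Andrews' theorem is true on the sphere. Call $F$ \emph{geometrically convex} if
\[
(\xi_1,\dots,\xi_n)\mapsto\log F(e^{\xi_1},\dots,e^{\xi_n})\quad\text{is convex on }\R^n.
\]
This class lies between the convex and the inverse concave functions and contains every $H_k^{1/k}$; see Example~\ref{Examples}. The first theorem applies to the whole class and to all powers.

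\begin{thm}\label{Main}
Let $N$ be Riemannian, let $F$ be geometrically convex and let $p>0$. Then every strictly convex solution of \eqref{Flow} satisfies
\begin{equation}\label{Matrix}
\partial_tf-b(\nabla f,\nabla f)+\frac ft\geq\frac{f^2}{\ka_1}\qquad\forall t>0.
\end{equation}
More generally, if $c\in[0,1]$ and $2p(1-c)w_i\leq p+1$ along the flow for all $i$, then
\begin{equation}\label{Family}
\partial_tf-b(\nabla f,\nabla f)+\frac{p+c}{(p+1)t}f\geq c\,\frac{f^2}{\ka_1}\qquad\forall t>0.
\end{equation}
\end{thm}

\begin{rem}
For $0<p<1$ neither the term $f/t$ nor the right-hand side of \eqref{Matrix} can be improved by a constant factor, whatever $F$ is. Normalize $F(1,\dots,1)=1$ and take the geodesic spheres that leave an equator at $t=0$. Their curvature solves $\dot\ka=\ka^p(1+\ka^2)$. Hence $t\,\partial_tf/f\to p/(1-p)$ and $tf/\ka\to1/(1-p)$ as $t\to0$.
\end{rem}

For convex $F$ and $p>1$ a different bonus term removes the pinching condition of \cite{BKS}. Put
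\[
\gamma:=\lim_{\varepsilon\to0}F(\varepsilon,\dots,\varepsilon,1).
\]

\begin{thm}\label{Convex}
Let $N$ be Riemannian, let $F$ be convex and let $p\geq1$. Then $\gamma>0$ and every strictly convex solution of \eqref{Flow} satisfies
\[
\partial_tf-b(\nabla f,\nabla f)+\frac{p}{(p+1)t}f\geq\gamma F^{2p-1}\qquad\forall t>0.
\]
\end{thm}

The case $p=1$ is \cite[Thm.~1.2(ii)]{BKS}, and bonus terms proportional to $H^{2p-1}$ were found in \cite{BIS1} for $F=H$ and $p\leq1$. Combining the two theorems gives the following.

\begin{cor}\label{Euclid}
Let $N$ be Riemannian. Then \eqref{Harnack} holds for every strictly convex solution of \eqref{Flow} in each of the following cases:
\begin{enumerate}
\item $F$ is geometrically convex and $0<p\leq1$;
\item $F$ is convex and $p>0$;
\item $F$ is geometrically convex with $w_i\leq\frac12$ for all $i$, and $p>0$.
\end{enumerate}
In particular, it holds for $f=H_k^\alpha$, with $p=k\alpha$, for all $1\leq k\leq n$ and all $\alpha>0$.
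\end{cor}

\begin{rem}
For the remaining geometrically convex $F$ and $p>1$, the choice $c=\frac{p-1}{2p}$ in \eqref{Family} gives \eqref{Harnack} with $\frac{2p-1}{2p}$ in place of $\frac p{p+1}$. We have not been able to decide whether the Euclidean constant is valid for these speeds too.
\end{rem}

One would like to replace geometric convexity by inverse concavity. This is impossible, even for concave $F$, for $p=1$, and with an arbitrary constant in front of $f/t$.

\begin{thm}\label{Counter}
For every $n\geq2$ there is a concave and inverse concave curvature function $F$ with the following property. For every $T>0$ there is a strictly convex solution of \eqref{Flow} in $\Sp^{n+1}$, with $p=1$, such that
\begin{equation}\label{Fail}
\partial_tf-b(\nabla f,\nabla f)<-\tfrac15f\quad\text{at some point and some time }t>T.
\end{equation}
The power mean $\cM_s=\big(\frac1n\sum_i\ka_i^s\big)^{1/s}$ has this property if $-1\leq s<0$ and
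\begin{equation}\label{Dimension}
n\geq 2\cdot1000^{|s|}\sqrt{n-1}.
\end{equation}
\end{thm}

The power means are inverse concave for $s\geq-1$ and geometrically convex for $s\geq0$, where $\cM_0=H_n^{1/n}$. For fixed $s$, condition \eqref{Dimension} holds for all large $n$. Thus geometric convexity is the exact threshold on this scale: \emph{for $s\geq-1$, the flow with speed $\cM_s$ satisfies \eqref{Harnack} on the spheres of all dimensions if and only if $s\geq0$.}

In the Lorentzian case our result is restricted to powers of the mean curvature, for which the hypothesis $\ka_n\leq1$ of \cite{BIS} can be dropped.

\begin{thm}\label{DeSitter}
Let $N$ be Lorentzian, $F=H$ and $0<p\leq1$. Then \eqref{Harnack} holds for every strictly convex, spacelike solution of \eqref{Flow}.
\end{thm}

The proofs are carried out on the dual, expanding flow. They therefore also extend the pseudo-Harnack inequalities of \cite[Thm.~1.9]{BIS}, which require $F$ to be convex, $p\leq 1$ and, in hyperbolic space, horoconvexity.

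\begin{thm}\label{Pseudo}
Consider closed, strictly convex hypersurfaces that expand in the normal direction for $0<t<T^*$ with speed $f=\tilde F^{-p}$, $p>0$. Then $t^{p/(p+1)}f$ is non-decreasing in $t$, provided that either
\begin{enumerate}
\item the ambient space is the sphere and $(F,p)$ is as in Corollary~\ref{Euclid}, or
\item the ambient space is hyperbolic space, $F=H$ and $p\leq1$.
\end{enumerate}
In the sphere, the induced metric multiplied by $(tf)^{-2}$ is non-increasing for every geometrically convex $F$ and every $p>0$.
\end{thm}

\subsubsection*{Method}
We use the reparametrization and the duality of \cite{BIS}, in which the Harnack quantity becomes $u=\dot f/f$. If $F$ is not convex, the evolution of $u$ contains a negative term that is large where $f/\ka_1$ is large. The new step is to apply the tensor maximum principle, in the refined form of Andrews \cite[Thm.~3.2]{Andrews07}, to $(u+1/t)\Id-f\cW^{-1}$, where $\cW$ is the Weingarten map. For this combination the reaction terms and the gradient terms complete to squares, for every $p>0$. The resulting inequality \eqref{Matrix} then controls the negative term at exactly those points where \eqref{Family} could fail.

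\section{Background and notation}

\subsection*{Curvature functions}
\begin{example}\label{Examples}
\
\begin{enumerate}
\item Sums, products and positive powers of log-convex functions are log-convex. Hence $H_k^{1/k}$, the power means $\cM_s$ with $s\geq0$, and weighted geometric means of these are geometrically convex. Since $\ka_i\,\partial H_k/\partial\ka_i\leq H_k$, the weights of $H_k^{1/k}$ are at most $1/k$.
\item A convex $F$ is geometrically convex. Indeed, with componentwise products,
\[
F(\sqrt{\ka\ka'})\leq F\big(\tfrac12(\tau\ka+\tau^{-1}\ka')\big)\leq\tfrac12\big(\tau F(\ka)+\tau^{-1}F(\ka')\big)\qquad\forall\tau>0,
\]
and the minimum of the right-hand side is $\sqrt{F(\ka)F(\ka')}$.
\item A geometrically convex $F$ is inverse concave. Indeed, $\log\tilde F$ is a concave, increasing function of the $\log r_i$, and hence concave in $r$. A positive, $1$-homogeneous function with convex superlevel sets is concave.
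\end{enumerate}
\end{example}

The condition itself is known from other problems. It is the second order condition in the requirement that $\tilde F$ be of class $(K)$, see \cite[Sec.~2.2]{Gerhardt06}, and it is used for self-similar solutions in \cite{GLM}.

\subsection*{The speed as a function of the radii}
Put $r_i=1/\ka_i$, so that $r_1\geq\dots\geq r_n$, and let
\[
\psi(r):=\log\tilde F(r),\qquad\psi_i:=\frac{\partial\psi}{\partial r_i}=\frac{w_i}{r_i}.
\]
Then $f=e^{-p\psi}$. We also regard $\psi$ as a function of selfadjoint operators. At a diagonal operator its derivative is $\psi^{ij}=\psi_i\delta^{ij}$, and for symmetric $\eta$
\begin{equation}\label{Second}
d^2\psi(\eta,\eta)=\sum_{i,j}\frac{\partial^2\psi}{\partial r_i\partial r_j}\eta_{ii}\eta_{jj}+\sum_{i\neq j}\frac{\psi_i-\psi_j}{r_i-r_j}\eta_{ij}^2,
\end{equation}
where the quotients are extended by continuity; see \cite[Thm.~5.1]{Andrews07}.

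\begin{lemma}\label{Algebra}
Let $\eta$ be symmetric, $z_i:=\eta_{ii}/r_i$ and $J:=\{j\colon r_j<r_1\}$. If $F$ is geometrically convex, then $w_1\leq1/n$ and
\begin{equation}\label{GeoIneq}
-d^2\psi(\eta,\eta)\geq\sum_iw_iz_i^2+2\sum_{j\in J}\frac{\psi_j-\psi_1}{r_1-r_j}\eta_{1j}^2\geq\sum_iw_iz_i^2.
\end{equation}
If $F$ is convex, then
\begin{equation}\label{ConvIneq}
-d^2\psi(\eta,\eta)\geq2\sum_iw_iz_i^2-\Big(\sum_iw_iz_i\Big)^2
\end{equation}
and
\begin{equation}\label{Gamma}
w_i\leq\mu_i:=\frac{\gamma\ka_i}{F}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi(\xi)=\psi(e^{\xi_1},\dots,e^{\xi_n})$ is symmetric and concave, with
\[
\frac{\partial\chi}{\partial\xi_i}=w_i,\qquad\frac{\partial^2\chi}{\partial\xi_i\partial\xi_j}=r_ir_j\frac{\partial^2\psi}{\partial r_i\partial r_j}+w_i\delta_{ij}.
\]
By symmetry and concavity, $r_i\geq r_j$ implies $w_i\leq w_j$ and hence $\psi_i\leq\psi_j$. So $w_1\leq1/n$, and all quotients in \eqref{Second} are nonpositive. Concavity of $\chi$ bounds the first sum in \eqref{Second} by $-\sum w_iz_i^2$. This proves \eqref{GeoIneq}.

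Let $F$ be convex. Along $\varepsilon\mapsto r_i+\varepsilon\eta_{ii}$ we have $\ka_i'=-\ka_iz_i$ and $\ka_i''=2\ka_iz_i^2$ at $\varepsilon=0$. Differentiating $-\psi=\log F(\ka)$ twice and discarding the Hessian of $F$ and the off-diagonal terms gives \eqref{ConvIneq}. Monotonicity and homogeneity give $F\geq\gamma\ka_i$. Convexity and homogeneity give $F(\ka')\geq\sum_j\frac{\partial F}{\partial\ka_j}(\ka)\ka_j'$. Letting $\ka'$ tend to the $i$-th unit vector we get $\partial F/\partial\ka_i\leq\gamma$. This proves \eqref{Gamma}, and in particular $\gamma>0$.
\end{proof}

\section{Evolution equations}\label{Evolution}

In this section $y$ is a family of strictly convex immersions into a Riemannian spaceform of curvature $K$. We write $\tilde\nu$ for the outer normal, $\tilde g$ for the induced metric, $D$ for its connection, and $r$ for the Weingarten map, with eigenvalues $r_1\geq\dots\geq r_n$. Suppose that
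\begin{equation}\label{Dual}
\dot y=f\tilde\nu,\qquad f=\tilde F(r)^{-p}=e^{-p\psi}.
\end{equation}
Define
\[
u:=\frac{\dot f}f,\qquad a^{ij}:=pf\psi^{ij},\qquad\cL:=\partial_t-a^{ij}D_iD_j-\frac2fa^{ij}f_iD_j,
\]
where $f_i=D_if$. Time derivatives of $r$ refer to the tensor of type $(1,1)$. Components are taken in a $\tilde g$-orthonormal eigenbasis of $r$. We abbreviate
\[
\la_i:=fr_i,\qquad P:=\sum_iw_i\la_i,\qquad G_0:=\sum_i(p+1-2pw_i)f_i^2.
\]

\subsection*{Basic evolution equations}
The standard variation formulas \cite[Sec.~2.3]{Gerhardt06} are
\begin{equation}\label{Variation}
\partial_t\tilde g_{ij}=2fr_{ij},\qquad\dot r=-D^2f-f(r^2+K\Id).
\end{equation}
Since $a^{ij}r_{ij}=pf$ and $a^{ij}(r^2)_{ij}=pP$, we obtain
\begin{equation}\label{Evf}
\dot f-a^{ij}D_iD_jf=f(pP+K\tr a).
\end{equation}

\begin{lemma}\label{EvS}
With $\eta:=fD_1r$ there holds
\begin{align*}
-(\cL(fr))_{11}={}&-p\,d^2\psi(\eta,\eta)+f_1^2+4p\sum_i\psi_if_i\eta_{1i}+2pr_1\sum_i\psi_if_i^2\\
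&-2pP\la_1+(p+1)\la_1^2-(p-1)Kf^2.
\end{align*}
\end{lemma}

\begin{proof}
Differentiating $f=e^{-p\psi}$ twice gives
\[
D_1D_1f=f^{-1}f_1^2-pf\,d^2\psi(D_1r,D_1r)-a^{ij}D_1D_1r_{ij}.
\]
By Simons' identity,
\[
a^{ij}D_1D_1r_{ij}=a^{ij}D_iD_jr_{11}+pPr_1-pfr_1^2+K(pf-r_1\tr a).
\]
With \eqref{Variation} this yields
\begin{align*}
\dot r_{11}-a^{ij}D_iD_jr_{11}={}&pf\,d^2\psi(D_1r,D_1r)-f^{-1}f_1^2+pPr_1-(p+1)fr_1^2\\
&+K\big((p-1)f-r_1\tr a\big).
\end{align*}
By the product rule,
\[
\cL(fr)=f(\dot r-a^{ij}D_iD_jr)+(\dot f-a^{ij}D_iD_jf)\,r-4a^{ij}f_iD_jr-\frac2fa^{ij}f_if_j\,r.
\]
Now insert \eqref{Evf} and use the Codazzi equation $fD_ir_{11}=\eta_{1i}$. The terms containing $\tr a$ cancel.
\end{proof}

\subsection*{Evolution of the Harnack quantity}
Identity \eqref{Evu} and inequality \eqref{EvuConv} below are, in different notation, the spaceform cases of formulas in \cite[Lem.~3.7, Lem.~5.2]{BIS}. We include a direct proof.

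\begin{lemma}
With $\beta_i:=\dot r_{ii}/r_i$ there holds
\begin{equation}\label{Evu}
\cL u=u^2-p\,d^2\psi(\dot r,\dot r)+p\sum_iw_i(4\beta_i\la_i+2\la_i^2)+2pKf^2+G_0.
\end{equation}
If $F$ is geometrically convex, then
\begin{equation}\label{EvuGeo}
\cL u\geq\frac{p+1}pu^2-4uP+4pP^2-2p\la_1P+2pKf^2+G_0.
\end{equation}
If $F$ is convex, then
\begin{equation}\label{EvuConv}
\cL u\geq\frac{p+1}pu^2-4uP+2pP^2+2pKf^2+G_0.
\end{equation}
\end{lemma}

\begin{proof}
We have $u=-p\psi^{ij}\dot r_{ij}=-p\sum w_i\beta_i$. A frame that evolves by $\dot e_i=-fr(e_i)$ stays orthonormal. In such a frame the matrix of $r$ has first derivative $\dot r$ and second derivative $\ddot r+f[r,\dot r]$. The commutator has zero diagonal in an eigenbasis of $r$, so
\[
\dot u=-p\,d^2\psi(\dot r,\dot r)-p\sum_i\psi_i\ddot r_{ii}.
\]
Differentiating \eqref{Variation} gives, without summation over $i$,
\[
-\ddot r_{ii}=\big[D_iD_i(fu)+fu(r_i^2+K)\big]+\big[2fr_i\dot r_{ii}-2fr_iD_iD_if\big]-\sum_k\dot\Gamma_{ii}^kf_k,
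\]
where the Christoffel symbols of $\tilde g$ evolve by
\[
\dot\Gamma_{ij}^k=fD_kr_{ij}+f_ir_{jk}+f_jr_{ik}-f_kr_{ij}.
\]
Multiply by $p\psi_i$ and sum over $i$. By \eqref{Variation}, the first bracket contributes
\[
u^2+a^{ij}D_iD_ju+\frac2fa^{ij}f_iD_ju,
\]
and the second contributes $p\sum w_i(4\beta_i\la_i+2\la_i^2)+2pKf^2$. Since $-pf\sum_i\psi_iD_kr_{ii}=f_k$, the last term contributes
\[
|Df|^2-2p\sum_iw_if_i^2+p|Df|^2=G_0.
\]
This proves \eqref{Evu}.

If $F$ is geometrically convex, then by \eqref{GeoIneq} the second and third terms of \eqref{Evu} add up to at least
\[
p\sum_iw_i(\beta_i+2\la_i)^2-2p\sum_iw_i\la_i^2\geq p\Big(2P-\frac up\Big)^2-2p\la_1P.
\]
Here we used Jensen's inequality and $0<\la_i\leq\la_1$. If $F$ is convex, then by \eqref{ConvIneq} they add up to at least
\[
2p\sum_iw_i(\beta_i+\la_i)^2-\frac{u^2}p\geq2p\Big(P-\frac up\Big)^2-\frac{u^2}p.\qedhere
\]
\end{proof}

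\section{Gauss map and duality}\label{Duality}

We recall from \cite[Sec.~4]{BIS} and \cite[Sec.~4]{Gerhardt15} how \eqref{Flow} is converted into \eqref{Dual}. Suppose first that $N$ is the sphere or de Sitter space, realized as $\{\ip xx=1\}$ in $\R^{n+2}$ or $\R^{n+1,1}$. Define $V$ by $h(V,\cdot)=df$. As $M$ is closed, we can reparametrize a solution of \eqref{Flow} so that
\begin{equation}\label{Reparam}
\dot x=-\sigma f\nu-x_*V.
\end{equation}
Then $\ip{\dot\nu}\nu=0$, $\ip{\dot\nu}x=-\ip\nu{\dot x}=f$ and
\[
\ip{\dot\nu}{\partial_ix}=-\ip\nu{\partial_i\dot x}=\partial_if-h(V,\partial_i)=0.
\]
Hence the Gauss map $y:=\nu$ satisfies $\dot y=fx$. It takes values in the Riemannian spaceform of curvature $K=\sigma$. The Weingarten equation $y_*=x_*\circ\cW$ shows that $y$ is an immersion with unit normal $\tilde\nu=x$ and
\[
\tilde g=g(\cW\cdot,\cW\cdot),\qquad r=\cW^{-1},
\]
where $g$ is the metric induced by $x$. Thus $y$ solves \eqref{Dual}. In terms of the original parametrization \eqref{Flow},
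\begin{equation}\label{Translate}
u=\frac{\partial_tf-b(\nabla f,\nabla f)}f,\qquad\la_1=\frac f{\ka_1}.
\end{equation}
For a general spaceform $N$ the map $y$ exists only locally. However, $\tilde g$, $r$ and $f$ are defined on all of $M$, and the formulas of Section~\ref{Evolution} are local, so they remain valid.

Conversely, let $y$ be a closed, strictly convex solution of \eqref{Dual} in $\Sp^{n+1}$. Its Gauss map $x=\tilde\nu$ is a family of strictly convex embeddings with normal $y$, by \cite[Thm.~9.2.5]{Gerhardt06}. It satisfies $\dot x=-fy-y_*\grad_{\tilde g}f$, which is \eqref{Reparam}. So $x$ can be reparametrized to solve \eqref{Flow}, and \eqref{Translate} holds.

\section{Proof of the Harnack inequalities}

We work with \eqref{Dual} and put
\[
\zeta:=\frac1{(p+1)t},\qquad\text{so that}\quad\dot\zeta=-(p+1)\zeta^2.
\]
By starting the flow at a time $\varepsilon>0$ and letting $\varepsilon\to0$ at the end, we may assume that it is smooth and strictly convex up to $t=0$. Each quantity considered below is then positive for small $t$, and we show that it has no first zero.

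\subsection*{Geometrically convex speeds}
\begin{proof}[Proof of Theorem~\ref{Main}]
Here $K=1$. By \eqref{Translate} it suffices to prove that
\[
Z:=\big(u+(p+c)\zeta\big)\Id-cfr
\]
stays positive definite; inequality \eqref{Matrix} is the case $c=1$. Suppose that $Z$ has a null vector for the first time at some point. At this point $Z$ is diagonal, with
\[
Z_{11}=0,\qquad Z_{jj}=cf(r_1-r_j).
\]
Let $\eta=fD_1r$, and let $z_i$ and $J$ be as in Lemma~\ref{Algebra}.

\emph{Step 1: the conditions at the null vector.} Assume $c>0$. We have $\dot Z_{11}\leq0$. Since $Z\geq0$ nearby, $D_kZ(X,X)=0$ for all $X\in\ker Z$. By polarization, $D_kZ_{1j}=0$ for all $j\notin J$. In particular,
\begin{equation}\label{Kernel}
\eta_{1j}=0\qquad\text{for }j\notin J,\ j\neq1.
\end{equation}
Take a parallel frame along the geodesic in direction $e_k$, with arclength $\tau$, and let
\[
X=e_1-\tau\sum_{j\in J}\frac{D_kZ_{1j}}{Z_{jj}}e_j,
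\]
the coefficients being evaluated at $\tau=0$. The function $Z(X,X)$ has a minimum at $\tau=0$. Hence $D_kD_kZ_{11}\geq2\sum_{j\in J}(D_kZ_{1j})^2/Z_{jj}$. Keeping the right-hand side only for $k=1$, we find
\[
0\geq(\cL Z)_{11}+2cp\,\psi_1\sum_{j\in J}\frac{\eta_{1j}^2}{r_1-r_j}.
\]
Now insert \eqref{EvuGeo}, Lemma~\ref{EvS} and \eqref{GeoIneq}. The result is
\begin{equation}\label{Master}
0\geq E+(1-c)G_0+cG_1+\big(2p-c(p-1)\big)f^2,
\end{equation}
where
\begin{align*}
E={}&\frac{p+1}pu^2-4uP+4pP^2-2p(1+c)\la_1P+c(p+1)\la_1^2-(p+c)(p+1)\zeta^2,\\
G_1={}&G_0+f_1^2+p\sum_iw_iz_i^2+2p\sum_{j\in J}\frac{\psi_j\eta_{1j}^2}{r_1-r_j}+4p\sum_i\psi_if_i\eta_{1i}+2pr_1\sum_i\psi_if_i^2.
\end{align*}
If $c=0$, then $Z$ is scalar and \eqref{Master} follows directly from \eqref{EvuGeo}. The last term of \eqref{Master} is positive. We reach a contradiction by showing that the rest is nonnegative.

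\emph{Step 2: the gradient terms.} Let $c>0$. Using $w_i=\psi_ir_i$ and \eqref{Kernel}, we complete squares:
\begin{align*}
G_1={}&(p+1)\sum_{i\geq2}f_i^2+2p\sum_{j\in J}\frac{\psi_j}{r_1-r_j}\big(\eta_{1j}+(r_1-r_j)f_j\big)^2\\
&+p\sum_iw_i(z_i+2\delta_{1i}f_1)^2+(p+2-4pw_1)f_1^2.
\end{align*}
Since $\sum w_iz_i=fD_1\psi=-f_1/p$, Jensen's inequality bounds the second line from below by
\[
\Big(p\big(2w_1-\tfrac1p\big)^2+p+2-4pw_1\Big)f_1^2=\frac1p(p+1-2pw_1)^2f_1^2\geq0.
\]
Therefore, for every $c\in[0,1]$,
\[
(1-c)G_0+cG_1\geq(1-c)(p+1-2pw_1)f_1^2+\sum_{i\geq2}\big(p+1-2p(1-c)w_i\big)f_i^2.
\]
This is nonnegative by $w_1\leq1/n\leq1/2$ and the assumption on $c$.

\emph{Step 3: the reaction terms.} Put $d:=\la_1-\zeta$. The equation $Z_{11}=0$ reads $u=cd-p\zeta$. Substituting this and $\la_1=d+\zeta$ gives
\[
E=\frac{c(p+c)(p+1)}pd^2-2(2c+p+pc)\,dP+4pP^2+2p(1-c)\zeta P.
\]
For $c=1$ this is
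\[
E=\frac1p\big((p+1)d-2pP\big)^2\geq0,
\]
which contradicts \eqref{Master}. Hence \eqref{Matrix} holds, that is, $u+p\zeta\geq\la_1-\zeta$ everywhere.

Now let $c<1$. At the null vector, \eqref{Matrix} says that $cd\geq d$, so $d\leq0$. Then every term of $E$ is nonnegative, and \eqref{Master} is again contradicted.
\end{proof}

\subsection*{Convex speeds and large powers}
\begin{proof}[Proof of Theorem~\ref{Convex}]
Again $K=1$. Let $m=(p-1)/p$ and $\Theta:=\gamma F^{p-1}=\gamma f^m$. By \eqref{Evf},
\[
\cL\Theta=m\Theta(pP+\tr a)-m(m+1)\Theta f^{-2}a^{ij}f_if_j.
\]
In the notation of \eqref{Gamma} we have $\Theta a^{ii}=pf^2w_i\mu_i$. Hence
\[
\cL\Theta=(p-1)\Theta P+(p-1)f^2\sum_iw_i\mu_i-\frac{(p-1)(2p-1)}p\sum_iw_i\mu_if_i^2.
\]
As $w_i\leq\mu_i\leq1$ and $p\geq1$, it follows that
\begin{equation}\label{EvTheta}
\cL\Theta\leq(p-1)\Big(\Theta P+f^2-\sum_iw_i^2f_i^2\Big).
\end{equation}
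Moreover, $\la_i=\Theta/\mu_i\geq\Theta$, so $P\geq\Theta$.

Suppose that $q:=u+p\zeta-\Theta$ has a first zero. There $u=\Theta-p\zeta$, and \eqref{EvuConv} and \eqref{EvTheta} give
\begin{align*}
0\geq\cL q\geq{}&\frac{p+1}pu^2-4uP+2pP^2-(p-1)\Theta P-p(p+1)\zeta^2\\
&+(p+1)f^2+\sum_i\big(p+1-2pw_i+(p-1)w_i^2\big)f_i^2\\
={}&\big(2pP-(p+1)\Theta\big)\Big(2\zeta+P-\frac\Theta p\Big)+(p+1)f^2\\
&+\sum_i(1-w_i)\big(p+1-(p-1)w_i\big)f_i^2.
\end{align*}
The right-hand side is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Euclid}]
In cases (1) and (3) we have $2pw_i\leq p+1$, so Theorem~\ref{Main} applies with $c=0$. Case (2) follows from (1) if $p\leq1$ and from Theorem~\ref{Convex} if $p>1$. Finally, $H_1$ is convex, and $H_k^{1/k}$ falls under (3) for $k\geq2$ by Example~\ref{Examples}.
\end{proof}

\subsection*{De Sitter space and expanding flows}
\begin{proof}[Proof of Theorem~\ref{DeSitter}]
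Now $K=-1$. After a linear change of time we may take $F=H/n$. Then
\[
P=F^{p-1},\qquad\tr a=pf\,\frac{\sum_i\ka_i^2}{H}\geq pF^{p+1}.
\]
Put $\varphi(F):=F^{p+1}-F^{p-1}$, so that $F\varphi'=(p+1)\varphi+2F^{p-1}$. We claim that $\varphi(F)<\zeta$. At a first point of equality we have $\varphi>0$ and hence $\varphi'>0$. So $f$ has a local maximum in space there, and \eqref{Evf} gives $\dot F\leq-F\varphi$. Consequently
\[
\partial_t\varphi(F)\leq-\big((p+1)\varphi+2F^{p-1}\big)\varphi<-(p+1)\zeta^2=\dot\zeta,
\]
which is impossible.

It follows that $f^2-P^2=P\varphi(F)\leq P\zeta$. Since $p\leq1$, we also have $G_0\geq0$. At a first zero of $u+p\zeta$, inequality \eqref{EvuConv} would therefore give
\[
0\geq4p\zeta P+2p(P^2-f^2)\geq2p\zeta P>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Pseudo}]
The arguments of this section apply to every closed, strictly convex solution of \eqref{Dual}. In both cases they give $u+p\zeta\geq0$, which is the first assertion. The last assertion follows from \eqref{Matrix}, because by \eqref{Variation}
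\[
\partial_t\big((tf)^{-2}\tilde g_{ij}\big)=2(tf)^{-2}\big(fr_{ij}-(u+\tfrac1t)\tilde g_{ij}\big).\qedhere
\]
\end{proof}

\section{Inverse concave speeds}

We construct the examples for the expanding flow in Euclidean space and then transfer them to the sphere. A very thin ellipsoid needs a long time to thicken. Its waist then passes through a fast phase and slows down again, which violates any Harnack inequality whose error term decays in time.

We use the following case of a theorem of Urbas \cite[Thm.~1.1]{Urbas}. \emph{Let $F$ be a concave and inverse concave curvature function. Starting from any smooth, closed, strictly convex hypersurface of $\R^{n+1}$, the flow \eqref{Dual} with $p=1$ has a unique smooth solution for all $t\geq0$. It remains strictly convex and converges to a round sphere after rescaling.} The support function $S$ of such a solution satisfies
\begin{equation}\label{Support}
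\partial_tS=F(\nabla^2S+Sg_{\mathrm{can}})\quad\text{on }\Sp^n,
\end{equation}
where $F$ is evaluated at the principal radii.

\begin{prop}\label{Criterion}
Let $F$ be concave and inverse concave with $F(1,\dots,1)=1$. Suppose that there are $C_0>0$ and $\rho\in(0,1)$ with
\begin{equation}\label{Hyp}
F(\ka)\leq C_0\min_i\ka_i\quad\forall\ka\in\Gamma_+,\qquad F(\rho,\rho^{-1},\dots,\rho^{-1})\geq1000.
\end{equation}
Then for every $T>0$ there is a strictly convex solution of \eqref{Flow} in $\Sp^{n+1}$, with $p=1$, that satisfies \eqref{Fail}.
\end{prop}

\begin{proof}
\emph{Step 1: the waiting time.} Write $z=(z',z'')\in\R^2\times\R^{n-1}$. For $0<\varepsilon<\rho$ let $S$ solve \eqref{Support} with
\[
S(z,0)=\big(\varepsilon^2|z'|^2+|z''|^2\big)^{1/2}.
\]
By uniqueness, $S$ is invariant under $O(2)\times O(n-1)$. Put $\ell(t)=S(e_1,t)$ and $L(t)=S(e_{n+1},t)$. By symmetry, the points with normals $e_1$ and $e_{n+1}$ are $\ell e_1$ and $Le_{n+1}$, and
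\begin{equation}\label{Sandwich}
\max\{\ell|z'|,L|z''|\}\leq S(z,t)\leq\sqrt{\ell^2+L^2}.
\end{equation}
The curve $t\mapsto\ell(t)e_1$ is a trajectory of \eqref{Dual}, so along it
\[
f=\dot\ell,\qquad u=\frac d{dt}\log\dot\ell.
\]
At $\ell e_1$ the principal radius in direction $e_2$ equals $\ell$. Hence $\dot\ell\leq C_0\ell$ by \eqref{Hyp}. The ratio $\ell/L$ starts at $\varepsilon$ and tends to $1$, so it equals $\rho$ at some time $t_1$. As $L\geq1$, we have $t_1\geq C_0^{-1}\log(\rho/\varepsilon)$. Fix $\varepsilon$ so small that $t_1>T$. Multiplying $S$ by a constant, we may assume that $L(t_1)=1$ and $\ell(t_1)=\rho$.

\emph{Step 2: the fast phase.} Let $k=30/\rho$. For $0\leq t-t_1\leq k^{-1}\log2$ define
\[
\Sigma(z,t)=\big(A^2|z'|^2+B^2|z''|^2\big)^{1/2},\qquad A=\frac\rho{\sqrt2}e^{k(t-t_1)},\qquad B=\frac1{\sqrt2}e^{-k(t-t_1)}.
\]
By \eqref{Sandwich}, $\Sigma\leq S$ at $t=t_1$. The ellipsoid with support function $\Sigma$ has the principal radii $A^2/\Sigma$, $A^2B^2/\Sigma^3$ and, with multiplicity $n-2$, $B^2/\Sigma$. Furthermore,
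\[
\partial_t\Sigma=\frac k\Sigma\big(A^2|z'|^2-B^2|z''|^2\big)\leq\frac{kA^2}\Sigma,\qquad\frac{B^2}{A^2}\geq\frac1{16\rho^2}.
\]
Wherever $\partial_t\Sigma>0$ we have $\Sigma^2\leq2A^2$, and thus
\[
F(\nabla^2\Sigma+\Sigma g_{\mathrm{can}})\geq\frac{A^2}\Sigma F\Big(1,\frac1{32\rho^2},\dots,\frac1{32\rho^2}\Big)\geq\frac{1000}{32\rho}\,\frac{A^2}\Sigma>\partial_t\Sigma.
\]
So $\Sigma$ is a subsolution of \eqref{Support}, and the comparison principle gives $\ell(t_1+k^{-1}\log2)\geq\sqrt2\rho$. By the mean value theorem there is $t_2\in(t_1,t_1+1)$ with
\[
\dot\ell(t_2)\geq\frac{30(\sqrt2-1)}{\log2}>17.
\]

\emph{Step 3: the slow phase.} By \eqref{Sandwich} and comparison with round spheres, $S\leq\sqrt2e^{t-t_1}$ for $t\geq t_1$. Hence there is $t_3\in(t_1+1,t_1+2)$ with
\[
\dot\ell(t_3)=\ell(t_1+2)-\ell(t_1+1)\leq\sqrt2e^2<11.
\]
Since $0<t_3-t_2<2$, there is a time $t_*\in(t_2,t_3)$ at which
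\[
u\leq\frac12\log\frac{11}{17}<-\frac15\quad\text{at the point }\ell(t_*)e_1.
\]

\emph{Step 4: transfer to the sphere.} In polar coordinates, the metric of the sphere of radius $1/\delta$ is
\[
\bar g_\delta=d\varrho^2+\delta^{-2}\sin^2(\delta\varrho)\,g_{\mathrm{can}}.
\]
It depends smoothly on $\delta$, and $\bar g_0$ is the Euclidean metric. For radial graphs over $\Sp^n$, the flow \eqref{Dual} with respect to $\bar g_\delta$ is a scalar parabolic equation that depends smoothly on $\delta$. For $\delta=0$ we have just found a smooth, strictly convex solution on $\Sp^n\times[0,t_*+1]$. The linearization at this solution is uniformly parabolic with smooth coefficients. Its initial value problem therefore defines an isomorphism of parabolic H\"older spaces of any fixed order.

By the implicit function theorem, for small $\delta>0$ there is a solution on $[0,t_*+1]$ with the same initial radial function, and it converges to the Euclidean solution in $C^4$ as $\delta\to0$. For small $\delta$ it is thus strictly convex, smooth by parabolic regularity, and has $u<-1/5$ somewhere at time $t_*>T$. Since $p=1$, rescaling the ambient space to the unit sphere preserves \eqref{Dual} and changes neither $t$ nor $u$. By Section~\ref{Duality}, the dual hypersurfaces solve \eqref{Flow} and satisfy \eqref{Fail}.
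\end{proof}

\begin{proof}[Proof of Theorem~\ref{Counter}]
The inverse of $\cM_s$ is $\cM_{-s}$, so $\cM_s$ is concave and inverse concave for $|s|\leq1$. Let $-1\leq s<0$. Then $\cM_s\leq n^{1/|s|}\min_i\ka_i$. Condition \eqref{Dimension} forces $n\geq3$, so $\rho=(n-1)^{1/(2s)}$ lies in $(0,1)$, and
\[
\cM_s(\rho,\rho^{-1},\dots,\rho^{-1})=\Big(\frac n{2\sqrt{n-1}}\Big)^{1/|s|}\geq1000.
\]
Hence Proposition~\ref{Criterion} applies to $\cM_s$.

For arbitrary $n\geq2$ take $\rho=1/3000$ and define $F$ by
\[
\frac1F=\frac{1-\rho^2}{\cM_1}+\frac{\rho^2}{\cM_{-1}}.
\]
As a weighted harmonic mean of positive concave functions, $F$ is concave. Its inverse $\tilde F=(1-\rho^2)\cM_{-1}+\rho^2\cM_1$ is concave as well. We have $F(1,\dots,1)=1$ and $F\leq n\rho^{-2}\min_i\ka_i$. At $(\rho,\rho^{-1},\dots,\rho^{-1})$ we have $\cM_1\geq1/(2\rho)$ and $\cM_{-1}\geq\rho$, and therefore $1/F\leq3\rho=1/1000$. So \eqref{Hyp} holds and Proposition~\ref{Criterion} applies.
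\end{proof}

\end{document}
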